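\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-convergence in selection-mutation models:\\ genericity and arbitrary limit trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selection-mutation equations are usually analysed by letting the size $\e$ of the mutations tend to zero. With one resource and a constant environment, the limit is described by a constrained Hamilton--Jacobi equation. We prove that, for two standard extensions of this model, there is in general no limit. For Lotka--Volterra competition, the solution fails to converge for an open and dense set of coefficients, in the uniform topology. There are also open sets, containing smooth kernels, on which the population follows any one of finitely many prescribed curves, depending on the sequence $\e\to0$. With a single resource in a periodic environment, one smooth equation with one initial datum reproduces every measurable history of the population, up to a given accuracy, along a suitable sequence $\e\to0$. This property too is stable under perturbation. The results hold in every dimension and for every uniformly concave initial phase.
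\end{abstract}
\textbf{AMS Class. No:} 35B25, 35F21, 35K57, 35Q92, 92D15.

\tableofcontents

\section{Introduction}

\subsection{Model and main question}
We are concerned with the limit $\e\to0$ in
\begin{equation}\label{para}
\e\partial_t n_\e-\e^2\Delta n_\e=n_\e R_\e(t,x),\qquad t>0,\ x\in\R^d,
\end{equation}
for two growth rates. The first describes Lotka--Volterra competition:
\begin{equation}\label{LV}
R_\e(t,x)=a(x)-\int_{\R^d}K(x,y)\,n_\e(t,y)\dd y .
\end{equation}
The second describes competition for a single resource in a periodic environment:
\begin{equation}\label{per}
R_\e(t,x)=p\Big(\frac t\e,x\Big)-q\Big(\frac t\e,x\Big)\rho_\e(t),\qquad \rho_\e(t)=\int_{\R^d}n_\e(t,x)\dd x .
\end{equation}
For one resource in a constant environment, and under concavity assumptions, Guinet, Mirrahimi and Roquejoffre \cite{GMR} expand $n_\e$ and its moments in powers of $\e$. They propose their result as a basis for the study of richer models. Any such expansion needs a term of order zero. We therefore ask whether, for \eqref{LV} and \eqref{per}, the whole family $(n_\e)_\e$ converges, at least for typical coefficients. We show that it does not, and that its limit points can be essentially arbitrary.

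\subsection{Motivation and the state of the art}
In \eqref{para}, $n_\e$ is the density of an asexual population in the space of traits. The Laplacian accounts for small mutations, and $R_\e$ for selection and competition. The Hamilton--Jacobi approach was introduced in \cite{DJMP} and developed in \cite{PB,BMP,LMP}. It studies $u_\e=\e\log n_\e$. In the case \eqref{LV}, the expected limit $(u,n)$ of $(u_\e,n_\e)$ solves
\begin{equation}\label{HJ}
\partial_tu=|\nabla u|^2+a(x)-\int K(x,y)\,n(t,\mathrm dy),\qquad \max_xu=0,\qquad \operatorname{supp}n\subset\{u=0\}.
\end{equation}

Competition kernels and multiple resources allow coexistence and evolutionary branching, and they have motivated the method since \cite{DJMP}; see also \cite{PG,JR,LMP}. For these models the general convergence theorems hold along subsequences. Champagnat and Jabin \cite{CJ} identify the limit equation for a chemostat with several resources. Champagnat and Henry \cite{CH} give a variational formula for the limit points with any number of resources. They obtain convergence of the whole family when the trait space is finite, under a stability assumption on the ecological dynamics. Periodic environments are treated in \cite{MPS}, under concavity or structural assumptions, and in \cite{FM}, where competition does not depend on the trait.

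To remove the extraction of subsequences, one usually seeks a uniqueness theorem for the limit equation. Uniqueness can fail when $R$ is not strictly decreasing in the competition term \cite{Kim}. Such a failure leaves two possibilities open: it could be exceptional, or \eqref{para} could select one of the solutions. Our results exclude both.

\subsection{Assumptions}
\begin{itemize}
\item \textbf{Assumptions on $n_\e(0,\cdot)$.} Throughout the paper we fix $d\ge1$, $r>0$ and $u^0\in C^2(\R^d)$, and we assume that
\begin{equation}\label{ini}
n_\e(0,\cdot)=n_\e^0:=\frac{r}{\e^{d/2}}\,e^{u^0/\e},\qquad \max u^0=u^0(0)=0,\qquad -2\underline L\le D^2u^0\le-2\overline L<0 .
\end{equation}
This is the form of the data in \cite{GMR}. The initial population is monomorphic, $-\underline L|x|^2\le u^0\le-\overline L|x|^2$, and $\rho_\e(0)$ tends to some $\rho^0>0$.

\item \textbf{Assumptions on $a$ and $K$.} We denote by $\mathcal X$ the set of pairs $(a,K)$ such that $a$ is continuous, $K$ is bounded and uniformly continuous, and
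\[
-C(1+|x|^2)\le a(x)\le C\ \text{ for some } C,\qquad a(0)>0,\qquad \inf K>0 .
\]

\item \textbf{Assumptions on $p$ and $q$.} We denote by $\mathcal Y$ the set of pairs $(p,q)$ of bounded, uniformly continuous functions on $\R\times\R^d$ that are $1$-periodic in the first variable and satisfy $\inf q>0$.
\end{itemize}
Both sets carry the topology of uniform convergence. Their open subsets are thus also open for every $C^k$ topology.

\subsection{Notations}
\begin{itemize}
\item The symbol $o(1)$ refers to $\e\to0$, all other parameters being fixed, and is uniform in time. A quantity is \emph{negligible} if it is $O(e^{-c/\e})$ for some $c>0$.
\item The \emph{rate} of a positive function $N(t)$ is $\e\frac{\mathrm d}{\mathrm dt}\log N$. The \emph{fast time} is $s=t/\e$.
\item For a signed measure $\nu$, we set $\|\nu\|_*=\sup\{\int\varphi\dd\nu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}$.
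\item $\mathcal M_\delta$ is the set of nonnegative measures on $\overline B(0,1/\delta)$ with mass at most $1/\delta$. It is compact for $\|\cdot\|_*$.
\end{itemize}

\subsection{Previous results}
Let $R_\e=R(x,I_\e(t))$, where $I_\e=\int\psi\,n_\e$ and $\partial_IR<0$. Under suitable regularity and growth conditions, $(u_\e,I_\e)$ converges along subsequences to a solution of a constrained Hamilton--Jacobi equation \cite{PB,BMP,LMP}. This solution is unique, by \cite{MR} in the concave case and by \cite{CL} in general, so the whole family converges. In the concave case, \cite{GMR} gives
\[
u_\e=u+\e\log\frac r{\e^{d/2}}+\e v+O(\e^2),
\]
together with expansions of the mean trait and of the central moments. These results are recalled for comparison and are not used below. Note that the model $R(x,I)=a(x)-I$ is the case $K(x,y)=\psi(y)$ of \eqref{LV}.

\subsection{Main results}
The first theorem says that non-convergence is the rule in $\mathcal X$.

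\begin{theorem}\label{thm:gen}
For every $T>0$ there is an open and dense set $\mathcal O_T\subset\mathcal X$ such that, for $(a,K)\in\mathcal O_T$, the solution of \eqref{para}, \eqref{LV}, \eqref{ini} has the following properties as $\e\to0$.
\begin{itemize}
\item[(i)] $n_\e$ has no limit in $\mathcal D'((0,T)\times\R^d)$.
\item[(ii)] For every $t$ in a nontrivial subinterval of $(0,T)$, $u_\e(t,\cdot)$ has no locally uniform limit.
\end{itemize}
Moreover, let $(a,K)\in\mathcal X$ with $a$ locally Lipschitz and $K$ Lipschitz, and let $\alpha<1$. Then $(a,K)$ can be moved into $\mathcal O_T$ by $C_c^\infty$ perturbations that are arbitrarily small in $C^{0,\alpha}$.
\end{theorem}

By Baire's theorem, for a dense $G_\delta$ set of coefficients the limit exists on no interval $(0,T)$. The oscillations that we produce by a small perturbation have a small amplitude. The second theorem shows that oscillations can also involve the whole population, and can have any shape.

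\begin{theorem}\label{thm:curves}
Let $\gamma_1,\dots,\gamma_{i_*}:[1,2]\to\R^d$ be continuous and let $\delta>0$. There are $T>0$ and an open set $\mathcal U\subset\mathcal X$, containing a $C^\infty$ pair with $K$ of finite rank, with the following property. For every $(a,K)\in\mathcal U$ and every $i$, there is a sequence $\e\to0$ along which the solution of \eqref{para}, \eqref{LV}, \eqref{ini} satisfies
\begin{equation}\label{follow}
\frac1{\rho_\e(t)}\int_{\R^d}\big|x-\gamma_i(t/T)\big|^2\,n_\e(t,x)\dd x\le\delta^2\qquad\text{for all }t\in[T,2T].
\end{equation}
\end{theorem}

Along this sequence the mean trait stays within $\delta$ of $\gamma_i$, and the variance is at most $\delta^2$. By the Arzel\`a--Ascoli theorem, the finite list of curves may be replaced by any bounded equicontinuous family. In a periodic environment one resource suffices, and no compactness of the family is needed.

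\begin{theorem}\label{thm:all}
Let $\delta\in(0,1)$. There are $T>0$ and an open set $\mathcal V\subset\mathcal Y$, containing a $C^\infty$ pair, with the following property. For every $(p,q)\in\mathcal V$ and \emph{every} measurable map $t\in[T,2T]\mapsto\nu_t\in\mathcal M_\delta$, there is a sequence $\e\to0$ along which the solution of \eqref{para}, \eqref{per}, \eqref{ini} satisfies
\begin{equation}\label{history}
\frac1T\int_T^{2T}\|n_\e(t,\cdot)-\nu_t\|_*\dd t\le\delta .
\end{equation}
\end{theorem}

The equation and the initial datum are fixed before $\nu$ is chosen. The population size, the number of morphs and their motion are then decided by the sequence $\e\to0$ alone.

\begin{remark}\rm
We do not claim density in the $C^2$ topology. The kernels that we construct are not symmetric, and we claim nothing within the class of symmetric kernels. The time $T$ in Theorems \ref{thm:curves} and \ref{thm:all} comes from the construction. Equation \eqref{para} is invariant under $(t,\e,u^0,R)\mapsto(\lambda t,\e/\lambda,u^0/\lambda,R/\lambda^2)$, so any $T$ can be obtained if $u^0$, $r$ and the period are rescaled.
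\end{remark}

The proofs draw on several earlier ideas.
\begin{itemize}
\item Theorems \ref{thm:gen} and \ref{thm:curves} use the heteroclinic cycle of May and Leonard \cite{ML}, whose time averages do not converge \cite{Gau}. Such cycles have been studied on the logarithmic scale in stochastic models \cite{CKS}. Drivas and Mailybaev \cite{DM} showed that a regularised singular ODE can have a family of limits, indexed by a phase, when solutions spiral out of the singularity. In our setting, three traits must reach the level $u=0$ together for such a spiral to start. This looks like a condition of codimension two. We make it an open condition by means of a fourth trait, which keeps two of the three in stable coexistence until the third arrives.
\item For density, we place this mechanism at a small scale next to the resident trait and measure abundances relative to the resident. This is Hofbauer's change of variables between Lotka--Volterra and replicator equations \cite{Hof}.
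\item Theorem \ref{thm:all} has a different mechanism. Seasons let many species share one resource \cite{AM}. In the spirit of Smale's construction \cite{Sma}, we use them to make the period map imitate a chaotic interval map. We then apply the nested interval argument of Li and Yorke \cite{LY} to the parameter $\e$. For related phenomena in averaging theory, see \cite{BK}.
\end{itemize}

Section \ref{s:known} collects standard facts, and Section \ref{s:red} reduces \eqref{para} to finitely many types. Section \ref{s:cycle} studies a system of four types. Theorems \ref{thm:gen}, \ref{thm:curves} and \ref{thm:all} are proved in Sections \ref{s:gen}, \ref{s:curves} and \ref{s:all}. The seasons are constructed in the appendix.

\section{Known features of $n_\e$ and $\rho_\e$}\label{s:known}

Let $\sigma>0$, and let $G$ be continuous and bounded above. The solution of $\e\partial_tm-\sigma^2\e^2\Delta m=mG$ with $m(0,\cdot)=n^0_\e$ is given by the Feynman--Kac formula
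\begin{equation}\label{FK}
\int\varphi(x)\,m(t,x)\dd x=\int n^0_\e(y)\,\mathbb E\Big[\varphi(y+w_t)\exp\Big(\frac1\e\int_0^tG(t',y+w_{t'})\dd t'\Big)\Big]\dd y ,
\end{equation}
where $w$ is a Brownian motion with covariance $2\sigma^2\e t\,\mathrm{Id}$. This formula was applied to selection-mutation models in \cite{CH}. For $\sigma=1$ and $G=R_\e$, its pointwise form is
\begin{equation}\label{FK2}
n_\e(t,x)=\mathbb E\Big[n^0_\e(x+w_t)\exp\Big(\frac1\e\int_0^tR_\e(t-t',x+w_{t'})\dd t'\Big)\Big].
\end{equation}
In \eqref{LV} and \eqref{per} the growth rate is bounded above, and the competition term is Lipschitz from $L^1$ to $L^\infty$. The contraction principle applied to \eqref{FK2} gives a unique global solution in $C(\R^+;L^1)$. It is positive and continuous, and it has Gaussian tails.

The map $(\e,t)\mapsto n_\e(t,\cdot)\in L^1$ is continuous for $\e>0$. Indeed, let $\e\to\e_0>0$ and replace the population in the competition term of \eqref{FK2} by $n_{\e_0}$. The error is at most $C\int_0^t\|n_\e-n_{\e_0}\|_{L^1}$. The modified expression converges to $n_{\e_0}$ by dominated convergence, and Gr\"onwall's lemma concludes.

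The total mass satisfies $\e\rho_\e'=\int R_\e n_\e$. For positive $c_1,c_2$ it follows that
\begin{equation}\label{mass}
\int R_\e n_\e\le c_1\rho_\e-c_2\rho_\e^2\quad\Longrightarrow\quad\rho_\e\le\max\big(\rho_\e(0),c_1/c_2\big).
\end{equation}

Finally, suppose that $P>0$ solves $\frac{\mathrm d}{\mathrm ds}\log P=c(s)-P$. We call $c$ the \emph{intrinsic rate} of $P$. If $c$ is a positive constant, then
\begin{equation}\label{logi}
\frac1{P(s)}=\frac{e^{-cs}}{P(0)}+\frac{1-e^{-cs}}c .
\end{equation}
If $c(s)$ is bounded above or below by a positive constant, $P$ is bounded in the same direction by the corresponding solution \eqref{logi}. We use this comparison repeatedly.

\section{An approximation of $n_\e$ by finitely many types}\label{s:red}

Fix distinct points $z_0=0,z_1,\dots,z_J$ and constants $T,M\ge1$ and $\eta\in(0,1)$. Let $h>0$ be so small that the balls $B(z_j,5h)$ are disjoint. Choose smooth cut-off functions with values in $[0,1]$ such that
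\[
\chi_j=1\text{ on }B(z_j,4h),\quad\operatorname{supp}\chi_j\subset B(z_j,5h),\qquad
\zeta_j=1\text{ on }B(z_j,2h),\quad\operatorname{supp}\zeta_j\subset B(z_j,3h).
\]
We set
\[
\chi_\infty=1-\sum_{j=0}^J\chi_j,\qquad V(x)=\frac M{h^2}\sum_{j=0}^J\chi_j(x)|x-z_j|^2,\qquad\Omega=\R^d\setminus\bigcup_{j=0}^JB(z_j,2h).
\]
On $[0,T]$ we consider
\begin{equation}\label{lin}
\e\partial_tm-\sigma^2\e^2\Delta m=mG,\qquad G=\sum_{j=0}^J\chi_j(x)g_j(t)-V(x)+b(t,x),\qquad m(0,\cdot)=n_\e^0 .
\end{equation}
The continuous functions $g_j$ and $b$ may depend on $\e$, in particular through the solution. We assume that
\begin{equation}\label{hyp}
\sigma^2\le\theta,\qquad|g_j|\le M,\qquad b\le\theta\min(1+|x|,\sigma^{-2}),\qquad b\ge-\theta\ \text{ on }\bigcup_jB(z_j,4h).
\end{equation}

\begin{lemma}\label{lem:red}
For every small enough $h$ there are $\theta,c\in(0,1)$ with the following property. Under \eqref{hyp}, and for small $\e$, there are positive Lipschitz functions $m_0,\dots,m_J$ on $[0,T]$ such that
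\begin{gather}
\Big|\e\frac{\mathrm d}{\mathrm dt}\log m_j-g_j\Big|\le\eta,\qquad\big|\e\log m_j(0)-u^0(z_j)\big|\le\eta,\label{r1}\\
\sum_j\Big|m_j-\int_{B(z_j,2h)}m\Big|+\int_\Omega(1+|x|^2)\,m\le e^{-c/\e},\label{r2}\\
\e\log m_0(t)\ge\int_0^tg_0-\frac c2 .\label{r3}
\end{gather}
For $t\ge1$ we have $m_j=\int\zeta_jm$. The $m_j$ are continuous in $(\e,t)$ if the $g_j$ are, and if $m$ is continuous in $(\e,t)$ with values in $L^1$. The constants $h,\theta,c$ depend on $u^0$ only through $\underline L$ and $\overline L$.
\end{lemma}

\proof Choose $t_0\in(0,1]$ with $4Mt_0\le\overline L\min_{j\ge1}|z_j|^2$. For $h\le1$, the oscillation of $u^0$ on $B(z_j,4h)$ is at most $C_0h$, where $C_0$ depends only on $\underline L$ and the $z_j$. We take $h$ such that $C_0h\le\eta t_0/4$, and we set
\[
c=\overline Lh^2/4,\qquad h_1=h\sqrt{\eta/(2M)},\qquad S_j=\{h_1\le|x-z_j|\le3h\},\qquad\Gamma_j(t)=\int_0^tg_j .
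\]
Let $\omega\in(0,h/2)$. A path in \eqref{FK} is called \emph{short} if $\sup_{[0,T]}|w|\le\omega$, and \emph{long} otherwise. We write $\iota$ for quantities that can be made arbitrarily small by choosing first $\omega$, then $\theta$, then $\e$ small.

\step{(i) Long paths.} Their probability is at most $2d\exp(-\omega^2/(4dT\sigma^2\e))$. By \eqref{hyp}, $G\le(M+1)\theta/\sigma^2$. By the Cauchy--Schwarz inequality, their contribution to $\int(1+|x|^2)m$ is at most
\[
C\exp\Big(-\frac1{\sigma^2\e}\Big[\frac{\omega^2}{8dT}-T(M+1)\theta\Big]\Big).
\]
For small $\theta$ this is less than $e^{-\Gamma/\e}$, where $\Gamma$ is any constant fixed in advance. We may therefore disregard long paths in the estimates that follow.

\step{(ii) The mass in $\Omega$.} Consider a short path that starts at $y$ and ends in $\Omega$. It avoids the balls $B(z_j,h)$, outside which $V\ge M\sum_{j\le J}\chi_j$. Hence $|y|\ge h$, and $G\le\theta(2+|y|)$ along the path. For small $\theta$ we obtain
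\[
u^0(y)+\int_0^tG\le-\overline L|y|^2+T\theta(2+|y|)\le-\frac{\overline L}2|y|^2 .
\]
It follows that $\int_\Omega(1+|x|^2)m\le e^{-\overline Lh^2/(3\e)}$ for small $\e$.

\step{(iii) The mass near $z_j$.} A short path that ends in $B(z_j,3h)$ stays in $B(z_j,4h)$, where $G=g_j-V+O(\theta)$. If it ends in $S_j$, then $V\ge\eta/2-\iota$ along it. For a lower bound we keep only the short paths that start in $B(z_j,\omega)$. We find
\begin{gather}
-\iota\le\e\log\int\zeta_jm-u^0(z_j)-\Gamma_j(t)\le C_0h+\iota,\label{two}\\
\e\log\int_{S_j}m-u^0(z_j)-\Gamma_j(t)\le C_0h-\frac{\eta t}2+\iota .\label{ann}
\end{gather}
For $j=0$, the term $C_0h$ in \eqref{ann} can be replaced by $-\overline Lh_1^2$, because $u^0\le-\overline L|x|^2$. Therefore
\begin{equation}\label{conc}
\int_{S_j}m=o(1)\int\zeta_jm\qquad\text{if }t\ge t_0\text{ or }j=0 .
\end{equation}

\step{(iv) Conclusion.} We set $m_j=\int\zeta_jm$ if $t\ge t_0$ or $j=0$. Then
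\[
\e m_j'=g_jm_j+\int\zeta_j(b-V)\,m+\sigma^2\e^2\int m\,\Delta\zeta_j .
\]
The function $\Delta\zeta_j$ is supported in $S_j$, and $V\le\eta/2$ on $B(z_j,h_1)$. So \eqref{conc} gives the first bound in \eqref{r1}.

For $j\ge1$ and $t<t_0$ we set $m_j(t)=m_j(t_0)\exp((\Gamma_j(t)-\Gamma_j(t_0))/\e)$. The first bound in \eqref{r1} is then trivial, while the second one and \eqref{r3} follow from \eqref{two}. For these $j$ and $t$, \eqref{two} and the choice of $t_0$ show that both $m_j$ and $\int\zeta_jm$ are at most $\exp((-\overline L|z_j|^2/2+\iota)/\e)$. Together with (ii), this proves \eqref{r2}. The continuity statement is clear from the definition of $m_j$.\qed

\section{A system of four types with no limit}\label{s:cycle}

We consider the perturbed Lotka--Volterra system
\begin{equation}\label{four}
\begin{cases}
\e(\log N_1)'=1-N_1-\Lambda N_4+\xi_1,\\
\e(\log N_2)'=1-N_2-\frac45N_1-4N_4+\xi_2,\\
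\e(\log N_3)'=1-N_3-4N_2+\xi_3,\\
\e(\log N_4)'=1-N_4-4N_3+\xi_4,
\end{cases}
\end{equation}
whose right-hand sides we also write $1-(\mathsf AN)_j+\xi_j$. The initial conditions satisfy
\begin{equation}\label{depth}
|\e\log N_j(0)+H_j|\le\frac12,\qquad H_j=100^{\,j-1}.
\end{equation}
Types $2$, $3$ and $4$ dominate each other cyclically. Type $1$ allows $2$ and $3$ to coexist, and is eliminated by $4$. We set $t_1=10^8$.

\begin{proposition}\label{prop:cycle}
There are $\eta_0\in(0,1/100)$ and $\Lambda>1$ with the following property. Let $T\ge t_1$. For all small $\e$, let $N=N^\e$ be a positive Lipschitz solution of \eqref{four}--\eqref{depth} on $[0,T]$, where $|\xi_j^\e|\le\eta_0$. Assume that $N^\e(t)$ is continuous in $(\e,t)$. Then, for every $t\in[t_1,T]$,
\begin{equation}\label{osc}
\liminf_{\e\to0}\frac1t\int_0^tN_4^\e<0.3,\qquad\limsup_{\e\to0}\frac1t\int_0^tN^\e_4>0.4,
\end{equation}
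and $\e\log N_4^\e(t)$ has no limit.
\end{proposition}

\proof We write $\eta$ for $\eta_0$. We choose first $\eta$ small, then $\Lambda$ large, then $\e$ small. The constants in $O(\cdot)$ are absolute, and $C_\eta$ depends only on $\eta$. We extend the solutions to $\R^+$ by taking $\xi=0$ for $t>T$. At all times, $N_j\le1+\eta$ and the rate of $N_j$ is at most $1+\eta$. In particular $N_j$ is negligible on $[0,H_j/3]$. The rates of $N_2,N_3,N_4$ are at least $-10$.

\step{(i) Types $1$, $2$, $3$ settle.} Let $\tau_0\ge H_4/3$ be the first time at which $N_4=\eta/\Lambda$. On $[0,\tau_0]$ the intrinsic rate of $N_1$ is $1+O(\eta)$, so $N_1=1+O(\eta)$ on $[2,\tau_0]$.

The intrinsic rate of $N_2$ is thus at least $\frac15-O(\eta)$ on $[0,\tau_0]$, and equals $\frac15+O(\eta)$ on $[2,\tau_0]$. Since $N_2$ is negligible on $[0,2]$, comparison with \eqref{logi} gives
\[
N_2\le\tfrac15+O(\eta)\ \text{ on }[0,\tau_0],\qquad N_2=\tfrac15+O(\eta)\ \text{ on }[6H_2,\tau_0].
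\]
As $6H_2<H_3/3$, the same argument gives the same bounds for $N_3$, with $6H_3<H_4/3$ in place of $6H_2$. The rate of $N_4$ is therefore at least $\frac15-O(\eta)$ on $[0,\tau_0]$, and $\tau_0\le6H_4$.

\step{(ii) Type $1$ collapses.} Let $\tau_1$ be the first time at which $N_4=\eta$, and let $s=(t-\tau_0)/\e$. On $[\tau_0,\tau_1]$ we still have $N_2\ge\frac15-O(\eta)$, hence $N_3\le\frac15+O(\eta)$. So the rate of $N_4$ lies in $[\frac16,2]$, and
\[
\tfrac12\log\Lambda\le\frac{\tau_1-\tau_0}\e\le6\log\Lambda,\qquad\Lambda N_4\ge\eta e^{s/6},\qquad\tau_1\le10^7 .
\]
The rate of $N_1$ is at most $2-\eta e^{s/6}$, so $N_1\le\eta/2$ for $s\ge C_\eta$. After a further fast time $C_\eta$ we have $N_2\ge\frac12$, and the rate of $N_3$ is at most $-\frac12$. Consequently, at time $\tau_1$,
\begin{equation}\label{start}
N_1\le\frac\eta2,\qquad N_2\ge\frac12,\qquad\frac14\log\Lambda-C_\eta\le-\log N_3\le O(\log\Lambda).
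\end{equation}

\step{(iii) The cycle.} Set $P_1=N_4$, $P_2=N_3$, $P_3=N_2$ and $P_{k+3}=P_k$. As long as $N_1\le\eta$,
\[
\e(\log P_k)'=1-P_k-4P_{k+1}+O(\eta).
\]
Suppose that, at some time $\tau_k$,
\begin{equation}\label{ind}
P_k=\eta,\qquad P_{k+2}\ge\tfrac12,\qquad L_k:=-\log P_{k+1}\ge L_*,
\end{equation}
where $L_*$ is a large constant depending on $\eta$. By \eqref{start}, this holds for $k=1$ if $\Lambda$ is large. Let $\tau_{k+1}$ be the first later time at which $P_{k+1}=\eta$. We call $[\tau_k,\tau_{k+1}]$ the $k$-th phase, and we denote its length by $d_k$.

During this phase the intrinsic rate of $P_k$ is $1+O(\eta)$. Hence $P_k\ge\eta$, and $P_k=1+O(\eta)$ after a fast time $C_\eta$. The rate of $P_{k+2}$ is then at most $-2$, so $P_{k+2}\le\eta$ after another fast time $C_\eta$. Since $L_*$ is large, this transient ends before $\tau_{k+1}$. For the rest of the phase, the rates of $P_{k+1}$ and $P_{k+2}$ are $1+O(\eta)$ and $-3+O(\eta)$. We deduce that
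\[
\frac{d_k}\e=(1+O(\eta))L_k+O(C_\eta),\qquad L_{k+1}=(3+O(\eta))L_k+O(C_\eta).
\]
Thus \eqref{ind} holds at $\tau_{k+1}$, and
\begin{equation}\label{geo}
\tfrac12\e L_k\le d_k\le2\e L_k,\qquad2d_k\le d_{k+1}\le4d_k .
\end{equation}

We now check that the condition $N_1\le\eta$ persists. We take $\Lambda\ge102/\eta$. In a phase with $k\equiv1\pmod3$ we have $N_4\ge\eta$, so the rate of $N_1$ is at most $-100$. By \eqref{geo}, the next two phases last at most $20d_k$ in total, and the rate of $N_1$ is at most $2$ there. So $N_1\le N_1(\tau_1)\le\eta/2$ for as long as $N_1\le\eta$. By continuity this holds for all $t\ge\tau_1$, and \eqref{geo} holds for all $k$.

\step{(iv) Dependence on $\e$.} Each $\tau_k$ is a first hitting time, near which $P_k$ is strictly increasing. By induction, $\tau_k$ is a continuous function of $\e\in(0,\e_0]$, where $\e_0$ does not depend on $k$. By \eqref{start} and \eqref{geo}, $\tau_k(\e_0)\to\infty$ as $k\to\infty$, while $\limsup_{\e\to0}\tau_k(\e)\le10^7$ for each $k$.

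Fix $t\in[t_1,T]$. For every large $k$, there is therefore $\e_k$ with $\tau_k(\e_k)=t$. By \eqref{geo}, $\e_k=O(2^{-k}t)$, so the total length of the transients before time $t$ tends to $0$. Outside the transients, $N_4=1+O(\eta)$ in the phases of index $\equiv1\pmod3$, and $N_4\le\eta$ at all other times. From \eqref{geo} we also have
\[
d_l\ge\tau_l-\tau_1,\qquad\tau_{l+1}-\tau_1\ge2(\tau_l-\tau_1),\qquad d_l\ge\tfrac12(\tau_{l+1}-\tau_1).
\]
Since $t-\tau_1\ge0.9\,t$, we obtain the following for $\e=\e_k$ and large $k$.
\begin{itemize}
\item If $k\equiv1$, the last phase of type $4$ ended at $\tau_{k-2}\le\tau_1+t/4$. Hence $\int_0^tN_4\le0.26\,t$.
\item If $k\equiv2$, a phase of type $4$ of length $d_{k-1}\ge0.45\,t$ has just ended. Hence $\int_0^tN_4\ge0.44\,t$ and $N_4(t)\ge\frac12$.
\item If $k\equiv0$, then $\e\log N_4(t)=-\e L_k\le-d_k/2\le-0.45\,t$.
\end{itemize}
The proposition follows.\qed

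\section{Generic non-convergence: proof of Theorem \ref{thm:gen}}\label{s:gen}

Let $\mathcal O_T$ be the interior of the set of pairs for which (i) and (ii) hold. The pairs with $a$ locally Lipschitz and $K$ Lipschitz are dense in $\mathcal X$. It is thus enough to fix such a pair and to prove the last assertion of the theorem.

\step{(i) The perturbation.} Set $\rho_*=a(0)/K(0,0)$. By \eqref{mass}, there is $\bar\rho$ such that $\rho_\e\le\bar\rho$ for small $\e$ and for all coefficients in a fixed neighbourhood of $(a,K)$. Choose $z_1,\dots,z_4$ with $\frac12D^2u^0(0)z_j\cdot z_j=-H_j$. Let $\mu>0$ be small, depending only on $\eta_0$ and $\Lambda$, and set
\[
M=1+\frac{\bar\rho}{\mu\rho_*}\sum_{j,k}\mathsf A_{jk}.
\]
We take $h,\theta,c$ from Lemma \ref{lem:red}, for the points $0,z_1,\dots,z_4$, this value of $M$, the final time $2t_1$ and $\eta=\eta_0/4$. For small $\ell>0$ we put $\kappa=\ell|\log\ell|$ and
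\begin{align*}
a^\ell(x)&=a(x)+\kappa\Big(\sum_{j=1}^4\chi_j-V\Big)\Big(\frac x\ell\Big),\\
K^\ell(x,y)&=K(x,y)+\frac\kappa{\mu\rho_*}\sum_{j,k=1}^4\mathsf A_{jk}\,\chi_j\Big(\frac x\ell\Big)\chi_k\Big(\frac y\ell\Big).
\end{align*}
The added terms belong to $C_c^\infty$, and their $C^{0,\alpha}$ norms are $O(\ell^{1-\alpha}|\log\ell|)$. Let $\theta'=\theta/(2+2\bar\rho)$. We shall prove that, for small $\ell$, properties (i) and (ii) of the theorem hold for every pair within distance $\kappa\theta'$ of $(a^\ell,K^\ell)$. Let $n_\e$ be the solution for such a pair.

\step{(ii) Change of scales.} We set
\[
\sigma^2=\frac{\ell^2}\kappa,\qquad\tilde\e=\frac\e{\ell^2},\qquad n(t,x)=\ell^d\,n_\e(\sigma^2t,\ell x),\qquad\rho=\int n,
\]
and from now on we write $\e$ for $\tilde\e$. Then $\e\partial_tn-\sigma^2\e^2\Delta n=\kappa^{-1}Rn$, where $R$ is the growth rate at $(\sigma^2t,\ell x)$. The initial datum has the form \eqref{ini} with the phase $\ell^{-2}u^0(\ell x)$. This phase has the same constants $\underline L,\overline L$, and its value at $z_j$ tends to $-H_j$ as $\ell\to0$.

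We remove the growth rate of the resident by setting
\[
f(t)=a(0)-\int K(0,\ell y)\,n(t,y)\dd y,\qquad m=n\exp\Big(-\frac1{\kappa\e}\int_0^tf\Big).
\]
Then $m$ solves \eqref{lin} with
\[
g_0=0,\qquad g_j=1-\frac1{\mu\rho_*}\sum_{k=1}^4\mathsf A_{jk}\int\chi_kn\quad(1\le j\le4),
\]
and with a function $b$ that differs by at most $\theta/2$ from
\[
\frac1\kappa\Big[a(\ell x)-a(0)-\int\big(K(\ell x,\ell y)-K(0,\ell y)\big)n(t,y)\dd y\Big].
\]
This expression is at most $C\min(\ell|x|,1)/\kappa$ everywhere, and it is $O(\ell/\kappa)$ on bounded sets. As $\ell\to0$, the three quantities $\ell/\kappa$, $\sigma^2$ and $\sigma^2/\kappa$ tend to $0$. So \eqref{hyp} holds for small $\ell$, and Lemma \ref{lem:red} provides $m_0,\dots,m_4$.

\step{(iii) The total mass.} By \eqref{r3}, $m_0\ge e^{-c/(2\e)}$. The errors in \eqref{r2} are therefore negligible relative to $m_0$, and
\[
\hat\rho:=\exp\Big(\frac1{\kappa\e}\int_0^tf\Big)\sum_{j=0}^4m_j=(1+o(1))\rho,\qquad f=K(0,0)(\rho_*-\hat\rho)+O(\ell)+o(1).
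\]
By \eqref{r1}, the rate of $\sum_jm_j$ is bounded by $M+1$. Hence
\[
\kappa\e(\log\hat\rho)'=K(0,0)(\rho_*-\hat\rho)+O(\kappa M+\ell)+o(1).
\]
Since $\hat\rho(0)\to\rho^0>0$, comparison with \eqref{logi} shows that, for small $\ell$ and then small $\e$,
\begin{equation}\label{rhostar}
|\rho(t)/\rho_*-1|\le\mu\qquad\text{for }t\in[\tfrac14,2t_1].
\end{equation}

\step{(iv) The relative abundances.} For $1\le j\le4$ we set $N_j=m_j/(\mu m_0)$. By \eqref{r1}, these functions satisfy \eqref{depth}, and the rate of $N_j$ differs from $g_j$ by at most $\eta_0/2$. Since $g_j\le1$, they are negligible on $[0,\frac14]$. By \eqref{r2} and \eqref{r3},
\begin{equation}\label{rel}
\frac1{\mu\rho_*}\int\chi_kn=\frac{\rho/\rho_*}{1+\mu(N_1+\dots+N_4)}\,N_k+o(1).
\end{equation}
As long as $\max_jN_j\le2$, the right-hand side is $(1+O(\mu))N_k+o(1)$, by \eqref{rhostar}. By the choice of $\mu$, $N$ then solves \eqref{four} with $|\xi_j|\le\eta_0$. This in turn forces $N_j\le1+\eta_0$. So \eqref{four} holds on the whole of $[0,2t_1]$, and Proposition \ref{prop:cycle} applies.

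\step{(v) Conclusion.} Let $t\in[t_1,2t_1]$. By \eqref{osc} and \eqref{rel}, and because $\mu$ is small, $\int_0^t\!\int\chi_4n$ has no limit. The mass is bounded, so $n$ has no limit in $\mathcal D'((0,2t_1)\times\R^d)$.

Moreover, $\int\zeta_4\,n(t,\cdot)=\hat\rho\,m_4/\sum_jm_j$ lies between two positive multiples of $N_4(t)$. Hence $\e\log\int\zeta_4\,n(t,\cdot)$ has no limit. If $\e\log n(t,\cdot)$ converged locally uniformly to some $u$, this quantity would tend to $\sup_{\{\zeta_4>0\}}u$. So there is no such $u$.

In the original variables these times form the interval $[\sigma^2t_1,2\sigma^2t_1]$, which lies in $(0,T)$ for small $\ell$.\qed

\section{Prescribed trajectories: proof of Theorem \ref{thm:curves}}\label{s:curves}

\subsection{A finite system that selects a curve}
We add several types to \eqref{four}. None of them acts on $N_1,\dots,N_4$. Each type is attached to a point $z\in\R^d$, and these points are distinct. In this subsection, all perturbations $\xi$ are bounded by a small $\eta\le\eta_0$. The initial value of $\e\log(\cdot)$ for each type is within $\eta$ of $u^0(z)$, and the solutions are continuous in $(\e,t)$. We work on $[0,2\tilde T]$ with $\tilde T=3t_1$.

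The type $N_j$ is attached to a point where $u^0=-H_j$. The initial type $N_0$ is attached to the origin and has rate $1-N_0+\xi$.

\step{(i) The selectors $W_i$.} Set $Y(t)=\int_0^tN_4$, and choose distinct $y_1,\dots,y_{i_*}$ in $[0.3\,t_1,0.4\,t_1]$. By \eqref{osc} and continuity in $\e$, for each $i$ there is a sequence $\e\to0$ along which
\begin{equation}\label{seq}
Y(t_1)=y_i .
\end{equation}
For small $\beta>0$ we define the affine functions
\[
\phi_k(y)=\beta\big[(y-t_1)^2-(y-y_k)^2\big]=\phi_k(0)-c_ky,\qquad c_k=2\beta(t_1-y_k)\in(0,\tfrac1{10}).
\]
For $1\le k\le i_*$, we attach a type $W_k$ to a point where $u^0=\phi_k(0)-t_1$, with
\[
\e(\log W_k)'=1-c_kN_4-W_k-3\sum_{k'\ne k}W_{k'}+\xi .
\]
Fix $i$ and take $\e$ in the sequence \eqref{seq}. Let $t'$ be the first time at which a selector reaches the value $\eta$. Up to that time,
\[
\e\log W_k(t)=t-t_1+\phi_k(Y(t))+O(\eta),
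\]
where constants may now depend on $i_*$ and on the $y_k$. Hence $t'=t_1+O(\beta+\eta)$, and $Y(t')=y_i+O(\beta+\eta)$. For $k\ne i$ it follows that
\[
\phi_i(Y(t'))-\phi_k(Y(t'))\ge\tfrac12\beta(y_i-y_k)^2 .
\]
We fix $\beta$ small and take $\eta\ll\beta$. Then $W_i(t')=\eta$, and the other selectors are negligible at time $t'$. After a further time $O(\e)$ we have $W_i\ge\frac34$, and the other selectors have negative rates. Each of these two properties preserves the other. So $W_i\ge\frac34$ on $[t_1+1,2\tilde T]$, and $W_k$ is negligible on $[0,2\tilde T]$ for $k\ne i$.

\step{(ii) The types $D_{kl}$ that draw the curves.} Take $l_*$ large, and choose new points $z_{kl}$, for $1\le k\le i_*$ and $0\le l<l_*$, such that
\[
|z_{kl}-\gamma_k(s)|\le\delta/4\qquad\text{whenever }s\in[1,2]\text{ and }|s-1-l/l_*|\le2/l_* .
\]
Set $s_0=2t_1$ and $s_l=\tilde T(1+l/l_*)$ for $l\ge1$. We attach to $z_{kl}$ a type $D_{kl}$ with
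\[
\e(\log D_{kl})'=\alpha_{kl}\Big(1-D_{kl}-3\sum_{l'>l}D_{kl'}-3\sum_{k'\ne k}W_{k'}\Big)+\xi,\qquad\alpha_{kl}=\frac{|u^0(z_{kl})|}{s_l}.
\]
Let $\tau=\tilde T/(20l_*)$, and take $\eta$ small with respect to $\tau$ and the $\alpha_{kl}$. Each $D_{kl}$ is negligible before time $s_l-\tau$. For $k\ne i$ its rate is negative after $t_1+1$, so it stays negligible.

Now consider $k=i$. Up to time $s_{l+1}-\tau$, the two sums in the equation for $D_{il}$ are negligible. Hence $D_{il}\ge\frac34$ on $[s_l+\tau,s_{l+1}-\tau]$. Afterwards, $D_{il}\ge\frac12$ until $D_{i,l+1}$ reaches $\frac1{10}$. From that moment, $D_{i,l+1}\ge\frac1{10}$ up to time $s_{l+2}-\tau$. The last type $D_{i,l_*-1}$ has no successor and stays above $\frac34$. Therefore
\begin{equation}\label{lower}
\sum_lD_{il}\ge\frac1{10}\qquad\text{on }[\tilde T,2\tilde T].
\end{equation}
After time $s_{l+1}+\tau$, the rate of $D_{il}$ is at most $-\alpha_{il}$ outside the windows $|t-s_{l'}|\le\tau$, and at most $2\alpha_{il}$ inside them. So $D_{il}$ is negligible after $s_{l+1}+2\tau$. Consequently,
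\begin{equation}\label{three}
\text{on }[s_l,s_{l+1}],\text{ all the $D_{kl'}$ other than $D_{i,l-1}$, $D_{il}$, $D_{i,l+1}$ are negligible.}
\end{equation}

\subsection{Return to the parabolic equation}
We relabel all the types as $N_0,\dots,N_J$, attached to $z_0=0,\dots,z_J$. Their rates have the form $\alpha_j-\sum_k\mathsf B_{jk}N_k+\xi_j$, with $\mathsf B_{jk}\ge0$ and $\mathsf B_{jj}>0$. We give the weight $\mu_j=1$ to the types $D_{kl}$, and a small weight $\mu_j=\mu$ to the others. Define
\[
\bar a=\sum_j\alpha_j\chi_j-V,\qquad\bar K(x,y)=\sum_{j,k}\frac{\mathsf B_{jk}}{\mu_k}\chi_j(x)\chi_k(y)+\chi_\infty(x)\chi_\infty(y).
\]
Let $\mathcal U$ be the set of $(a,K)\in\mathcal X$ such that $\|\sigma^2a-\bar a\|_\infty+\|\sigma^2K-\bar K\|_\infty<\theta'$. It is open. It contains the smooth pair $\sigma^{-2}(\bar a,\bar K+\theta'/2)$, whose kernel has finite rank. For $(a,K)\in\mathcal U$ we set $n(t,x)=n_\e(\sigma^2t,x)$.

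By the Cauchy--Schwarz inequality,
\[
\iint\bar K(x,y)\,n(t,x)\,n(t,y)\ge\sum_j\frac{\mathsf B_{jj}}{\mu_j}\Big(\int\chi_jn\Big)^2+\Big(\int\chi_\infty n\Big)^2\ge c_2\Big(\int n\Big)^2 .
\]
So, for small $\theta'$, \eqref{mass} bounds the mass independently of $M$, $h$ and $\sigma$. This fixes a bound $M$ for $g_j=\alpha_j-\sum_k\mathsf B_{jk}\mu_k^{-1}\int\chi_kn$. The function $n$ solves \eqref{lin} with $b=-\chi_\infty\int\chi_\infty n+O(\theta')$. We apply Lemma \ref{lem:red} on $[0,2\tilde T]$, with $\eta/2$ in place of $\eta$ and with $h\le\delta/8$. We then choose $\sigma$ and $\theta'$ so that \eqref{hyp} holds.

The functions $N_j=m_j/\mu_j$ satisfy the assumptions of the previous subsection. On $[\tilde T,2\tilde T]$ they are at most $2$, by \eqref{logi}. Along the sequence \eqref{seq}, we deduce from \eqref{r2}, \eqref{lower} and \eqref{three} that
\[
\int|x-\gamma_i(t/\tilde T)|^2n\le\frac{\delta^2}4\int n+C\mu+o(1),\qquad\int n\ge\frac1{10}-o(1),
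\]
with $C$ independent of $\mu$. If $\mu$ was chosen small enough, this is \eqref{follow} with $T=\sigma^2\tilde T$.\qed

\section{One resource in a periodic environment}\label{s:all}

\subsection{The period map}
By compactness, there are distinct nonzero points $x_1,\dots,x_{l_*}$ and measures
\[
\nu^i=\sum_{l=1}^{l_*}w_{il}\,\delta_{x_l},\qquad w_{il}>0,\qquad1\le i\le i_*,\quad i_*\ge2,
\]
such that every element of $\mathcal M_\delta$ is within $\delta/8$ of some $\nu^i$. For $0\le i\le i_*$ we set $J_i=[2i-1,2i]$. Let $f:\R\to\R$ be the continuous function, affine between consecutive integers, such that
\[
f(v)=v+1\ \ (v\le-1),\qquad f(2i-1)=0,\quad f(2i)=2i_*+1\ \ (0\le i\le i_*),
\]
and $f=2i_*+1$ on $[2i_*,\infty)$. We set $Z_*=e^{2i_*+2}$ and $\mu=\delta/(16(6+Z_*))$.

We use $l_*+4$ types, whose masses $m_j$ are written $\mu Z,\mu A,\mu B,\mu C,D_1,\dots,D_{l_*}$. All the variables other than $Z$ are called \emph{auxiliary}. In the fast time, the masses solve
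\begin{equation}\label{season}
\frac{\mathrm d}{\mathrm ds}\log m_j=p_j(s)-q_j(s)\sum_km_k+\xi_j(s).
\end{equation}
The next lemma, proved in Appendix \ref{app}, provides seasons during which $\log Z$ is mapped approximately by $f$, while the $D_l$ display the measure encoded by $Z$.

\begin{lemma}\label{lem:prog}
There are smooth $1$-periodic functions $p_j$ and $q_j>0$, and constants $E\ge2$ and $\eta\in(0,1)$, with the following property. Consider a positive solution of \eqref{season} on $[0,1]$ with $|\xi_j|\le\eta$. Assume that $Z(0)\le Z_*$, and that $X(0)\le\max(2E,2\rho^0/\mu)$ for every auxiliary variable $X$.
\begin{itemize}
\item[(a)] For every auxiliary variable $X$, we have $\min(4X(0),\frac1{4E})\le X(1)\le2E$. Moreover, $|\log Z(1)-\log Z(0)|\le\log(2E)$.
\item[(b)] If $X(0)\ge\frac1{4E}$ for every auxiliary variable $X$, then $|\log Z(1)-f(\log Z(0))|\le\frac1{10}$. If in addition $\log Z(0)\in J_i$ with $i\ge1$, then
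\[
\int_0^1\Big(\mu(Z+A+B+C)+\sum_l|D_l-w_{il}|\Big)\dd s\le\frac\delta4 .
\]
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:all}}
\step{(i) The coefficients.} We attach $C$ to the origin, $D_l$ to $x_l$, and $A,B$ to two further points. Let $H$ be the maximum of $|u^0|$ over these points, and set
\[
t_r=H+1,\qquad H_Z=2+(t_r+1)\log(2E),\qquad\tilde T=t_r+3H_Z+1 .
\]
We attach $Z$ to a point where $u^0=-H_Z$. Define
\[
\bar p(s,x)=\sum_j\chi_j(x)p_j(s)-V(x),\qquad\bar q(s,x)=\sum_j\chi_j(x)q_j(s)+\chi_\infty(x).
\]
We take $\sigma$ such that $\sigma^{-2}$ is an integer. Let $\mathcal V$ be the open ball of $\mathcal Y$ with radius $\theta'\sigma^{-2}$, centred at the smooth pair $\sigma^{-2}(\bar p,\bar q)(s/\sigma^2,x)$. For $(p,q)\in\mathcal V$ we set $n(t,x)=n_\e(\sigma^2t,x)$ and $\rho=\int n$.

For small $\theta'$, \eqref{mass} gives $\rho\le\bar\rho$, where $\bar\rho$ does not depend on $M$, $h$ or $\sigma$. This fixes a bound $M$ for $g_j=p_j(t/\e)-q_j(t/\e)\rho$. The function $n$ solves \eqref{lin} with $b=-\chi_\infty\rho+O(\theta')$. We apply Lemma \ref{lem:red} on $[0,3\tilde T]$, with $\eta/2$ in place of $\eta$ and with $2h\bar\rho\le\delta/4$. We then choose $\sigma$ and $\theta'$ so that \eqref{hyp} holds. The resulting $m_j$ solve \eqref{season} with $|\xi_j|\le\eta$.

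\step{(ii) The recursion.} Let $v_k(\e)$ be the value of $\log Z$ at time $t=\e k$, for $k\in\mathbb N$. It is continuous in $\e$. At $t=0$ we have $C\le2\rho^0/\mu$, and the other variables are negligible. We apply Lemma \ref{lem:prog}(a) period after period. By the choice of $H_Z$,
\begin{equation}\label{deep}
-2H_Z\le\e v_k(\e)\le-1\qquad\text{for }\e k\le t_r+1 .
\end{equation}
Each auxiliary variable starts above $e^{-t_r/\e}$. It is multiplied by at least $4$ in each period until it reaches $1/(4E)$. So part (b) applies from the first $k$ with $\e k\ge t_r$. By (a), and because $f\le2i_*+1$, all the assumptions of the lemma then persist. Hence
\begin{equation}\label{rec}
|v_{k+1}(\e)-f(v_k(\e))|\le\tfrac1{10}\qquad\text{for }t_r\le\e k\le3\tilde T-1 .
\end{equation}
For these $k$, we also deduce from (b), \eqref{r2} and the choice of $h$ that, for $i\ge1$,
\begin{equation}\label{disp}
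v_k(\e)\in J_i\quad\Longrightarrow\quad\frac1\e\int_{\e k}^{\e(k+1)}\|n(t,\cdot)-\nu^i\|_*\dd t\le\frac\delta2+o(1).
\end{equation}

\step{(iii) Every itinerary occurs.} Let $\e_1$ be small. We have $f(v)\ge v+1$ for $v\le0$. By \eqref{deep} and \eqref{rec}, there is thus $k_1$ such that
\[
v_{k_1}(\e_1)\ge0,\qquad t_r+1<\e_1k_1\le\tilde T-1 .
\]
Set $\e_2=t_r/k_1\in[\e_1/\tilde T,\e_1]$. By \eqref{deep}, $v_{k_1}(\e_2)\le-1$. So some compact subinterval of $[\e_2,\e_1]$ is mapped by $v_{k_1}$ exactly onto $J_0$.

Now let $k\ge k_1$, and let $I\subset[\e_2,\e_1]$ be a compact interval on which $\e k\le3\tilde T-1$. Suppose that $v_k(I)=J_i$ for some $i\ge0$. At the endpoints of $J_i$, $f$ takes the values $0$ and $2i_*+1$. By \eqref{rec} and the intermediate value theorem, $v_{k+1}(I)\supset[1,2i_*]$. Therefore
\begin{equation}\label{nest}
\text{for each }i'\in\{1,\dots,i_*\},\text{ there is a compact interval }I'\subset I\text{ with }v_{k+1}(I')=J_{i'} .
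\end{equation}
The intervals obtained for $i'=1$ and $i'=2$ are disjoint, so one of them has length at most $|I|/2$. We choose the shorter one $k_2=\lceil\e_1^{-1/2}\rceil$ times in a row. This yields an interval $I_*$ of length at most $2^{-k_2}\e_1$, on which $\e(k_1+k_2+1)\le\tilde T$. Fix $\bar\e\in I_*$.

\step{(iv) Conclusion.} Let $\nu$ be given, and write it in the rescaled time. Approximating measurable sets by finite unions of intervals, we find a step function $i(t)$ on $[0,3\tilde T]$, with values in $\{1,\dots,i_*\}$, such that
\[
\frac1{\tilde T}\int_{\tilde T}^{2\tilde T}\|\nu_t-\nu^{i(t)}\|_*\dd t\le\frac\delta4 .
\]
By repeated use of \eqref{nest}, there is $\e\in I_*$ such that
\[
v_k(\e)\in J_{i(\bar\e k)}\qquad\text{for }k_1+k_2<k\le2\tilde T/\bar\e+1 .
\]
For these $k$, and throughout $I_*$, we have $|\e k-\bar\e k|\le C2^{-k_2}=o(\e)$. This justifies the use of \eqref{nest}. It also shows that $i(\bar\e k)=i(t)$ for $t\in[\e k,\e(k+1)]$, except on a set of times of measure $o(1)$. Summing \eqref{disp}, we obtain
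\[
\frac1{\tilde T}\int_{\tilde T}^{2\tilde T}\|n(t,\cdot)-\nu_t\|_*\dd t\le\frac{3\delta}4+o(1).
\]
Since $\e\le\e_1$ and $\e_1$ is arbitrarily small, \eqref{history} holds with $T=\sigma^2\tilde T$.\qed

\appendix
\section{Proof of Lemma \ref{lem:prog}}\label{app}

\step{(i) Elementary moves.} A \emph{move} is a map $(m_j)_j\mapsto(m_je^{F_j(m)})_j$ of the closed positive orthant, with continuous exponents $F_j$. With $\xi=0$ and piecewise constant $p_j\in\R$ and $q_j>0$, the flow of \eqref{season} over a finite time is a move. We call a move \emph{attainable} if its exponents are locally uniform limits of the exponents of such flows. Compositions and limits of attainable moves are attainable.

Letting $q_j\to0$, we see that multiplying the $m_j$ by arbitrary positive constants is attainable. Conjugating the flow with $p=0$ by such a multiplication gives the time-one map of
\[
\frac{\mathrm d}{\mathrm ds}\log m_j=-q_j\sum_k\psi_km_k ,
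\]
first for positive $q_j,\psi_k$, and then in the limit for nonnegative ones. We take only one $q_j$ and one $\psi_k$ different from zero. For two distinct variables $X,X'$, the following moves are thus attainable, all other variables being unchanged:
\[
X\mapsto\lambda X\quad(\lambda>0),\qquad X\mapsto Xe^{-cX'}\quad(c\ge0),\qquad X\mapsto\frac{\Gamma X}{1+\Gamma X}\quad(\Gamma>0).
\]
We call the last one a \emph{reset}. It takes values in $[0,1]$, and it tends to $1$ as $\Gamma\to\infty$ when $X>0$.

\step{(ii) A composite move.} Take $\vartheta\in(0,\frac1{40})$ such that $(e^{4\vartheta}-1)\max_i\sum_lw_{il}\le\delta/16$. Write $D_0=Z$ and $F_0(Z)=f(\log Z)-\log Z$. This function equals $1$ near $Z=0$, so it is continuous on $[0,Z_*]$. For $l\ge1$, let $F_l$ be continuous on $[0,Z_*]$, with $F_l(Z)=\log w_{il}$ when $\log Z\in J_i$ and $i\ge1$. By the Stone--Weierstrass theorem, each $F_l$ is within $\vartheta$ of a nonempty finite sum of terms
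\[
b\exp(-c\,e^{-Z}),\qquad b\in\R,\quad c\ge0 .
\]
For small $\beta>0$, let $\Phi$ be the following composition of attainable moves.
\begin{enumerate}
\item Reset $C,D_1,\dots,D_{l_*}$, and apply $C\mapsto Ce^{-Z}$.
\item For each $l\ge0$, and each term $(b,c)$ of the sum that approximates $F_l$:
\begin{itemize}
\item reset $A$ and $B$;
\item apply $A\mapsto Ae^{-cC}$, and then $B\mapsto Be^{-\beta A}$;
\item multiply $D_l$ by $e^{bA}$ if $b\le0$, and by $e^{b(1-B)/\beta}$ if $b>0$.
\end{itemize}
\end{enumerate}
Let $Z\le Z_*$ denote the initial value of $D_0$, and suppose first that each reset returns exactly $1$. Then $C=e^{-Z}$, $A=\exp(-ce^{-Z})$ and $(1-B)/\beta=A+O(\beta)$. We fix $\beta$ so small that the final values of $\log D_0$ and of $\log D_l$, $l\ge1$, are within $2\vartheta$ of $f(\log Z)$ and $F_l(Z)$ respectively.

With the actual resets, $A$, $B$ and $C$ still belong to $[0,1]$ whenever they are used. So there is $E\ge2$, independent of $\Gamma$, such that over any part of the composition the moves other than resets multiply each variable by a factor in $[1/E,E]$. The first move that acts on an auxiliary variable is a reset, and a reset sends $X$ to a value at least $\frac12\min(\Gamma X,1)$. For $\Gamma\ge16E$, the final values $X^+$ and $Z^+$ therefore satisfy
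\begin{equation}\label{A1}
\min\Big(8X,\frac1{2E}\Big)\le X^+\le E,\qquad|\log Z^+-\log Z|\le\log E,\qquad A^+,B^+,C^+\le1 .
\end{equation}
If all the auxiliary variables are initially at least $1/(4E)$, every reset acts on a value at least $1/(4E)$, and so returns $1+O(E/\Gamma)$. We fix $\Gamma$ so large that, in this case,
\begin{equation}\label{A2}
|\log Z^+-f(\log Z)|\le3\vartheta,\qquad|\log D_l^+-F_l(Z)|\le3\vartheta\quad(l\ge1).
\end{equation}

\step{(iii) The seasons.} Let $Q$ be the closure of the set of initial states allowed in the lemma. It is compact. Choose piecewise constant coefficients on an interval $[0,\tau]$ whose flow has exponents within $\vartheta/2$ of those of $\Phi$ on $Q$. Along the orbits that start in $Q$, the total mass is bounded by some $\rho_1$. Multiplying all the coefficients by a constant changes only the speed along these orbits. We may therefore assume that
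\[
\tau\Big(2\rho_1+\max_i\sum_lw_{il}\Big)\le\frac\delta8,\qquad\tau<1 .
\]
On $[\tau,1]$ we take $p_j=0$, and $q_j$ equal to a small positive constant. We then approximate these coefficients in $L^1(0,1)$ by smooth periodic ones with $q_j>0$, and we take $\eta$ small. By Gr\"onwall's lemma, this can be done so that every positive solution of \eqref{season} that starts in $Q$, with $|\xi_j|\le\eta$, satisfies
\[
\sum_jm_j\le2\rho_1\ \text{ on }[0,\tau],\qquad\big|\log m_j(s)-\log\Phi(m(0))_j\big|\le\vartheta\ \text{ on }[\tau,1].
\]
Part (a) now follows from \eqref{A1}, and the first claim of (b) from \eqref{A2}. In the integral of (b), the interval $[0,\tau]$ contributes at most $\delta/8$. On $[\tau,1]$, the integrand is at most $\mu(Z_*+6)+(e^{4\vartheta}-1)\sum_lw_{il}\le\delta/8$.\qed

\end{document}
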